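\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{A Kruskal--Katona theorem for cross-$t$-intersecting families\\ of exponential size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Families $\A\subseteq\binom{[n]}k$ and $\B\subseteq\binom{[n]}\ell$ are cross-$t$-intersecting if every member of $\A$ shares at least $t$ elements with every member of $\B$. Behind the problems of maximizing $|\A||\B|$ or $|\A|+|\B|$ lies the question of how large $\B$ can be when $|\A|$ is given. For $t=1$ the Kruskal--Katona theorem answers it. We prove the analogue of Lov\'asz's form of that theorem for $t\ge2$, when $n$ is large, both families have exponential size, $k-t$ and $\ell-t$ are of order $n$, and $t-1$ is comparable to $n-k-\ell+t-1$. The bound has no error term and is attained only by pairs of threshold families. Taking $\ell=n-k$ gives an isoperimetric inequality of the same form for Johnson graphs.
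\end{abstract}

\section{Introduction}

Let $n,k,\ell,t$ be positive integers, and let $\binom{[n]}k$ be the collection of $k$-subsets of $[n]=\{1,\dots,n\}$. A family is {\it $t$-intersecting} if any two of its members have at least $t$ common elements. Erd\H{o}s, Ko and Rado \cite{EKR} found the largest $t$-intersecting subfamilies of $\binom{[n]}k$ for large $n$, and Ahlswede and Khachatrian found them for all $n$.

\begin{theo}[Ahlswede and Khachatrian \cite{AK}]\label{thAK}
If $n>2k-t$ and $\A\subseteq\binom{[n]}k$ is $t$-intersecting, then
$|\A|\le\max_u|\{A\in\binom{[n]}k:|A\cap[2u-t]|\ge u\}|$.
\end{theo}

Families $\A\subseteq\binom{[n]}k$ and $\B\subseteq\binom{[n]}\ell$ are {\it cross-$t$-intersecting} if $|A\cap B|\ge t$ whenever $A\in\A$ and $B\in\B$. Much of the work on such pairs concerns the product of their sizes. The next theorem was conjectured by Tokushige.

\begin{theo}[Zhang and Wu \cite{ZW}]\label{thZW}
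If $k\ge t\ge3$, $n\ge(t+1)(k-t+1)$ and $\A,\B\subseteq\binom{[n]}k$ are cross-$t$-intersecting, then $|\A||\B|\le\binom{n-t}{k-t}^2$.
\end{theo}

See \cite{CLWZ,TT} for $t=2$ and \cite{BJ} for $k\ne\ell$. For general parameters the natural candidates are the {\it threshold pairs}
\[
\Big\{A\in\tbinom{[n]}k:|A\cap S|\ge u\Big\},\qquad \Big\{B\in\tbinom{[n]}\ell:|B\cap S|\ge s+t-u\Big\},
\]
where $S\subseteq[n]$, $|S|=s$ and
\begin{equation}\label{range}
t\le u\le k,\qquad u\le s\le u+\ell-t .
\end{equation}
Their sizes are
\[
f(s,u)=\sum_{i=u}^k\binom si\binom{n-s}{k-i},\qquad g(s,u)=\sum_{j=0}^{u-t}\binom sj\binom{n-s}{n-\ell-j},
\]
and these polynomials also make sense for real $s$. Hirschorn \cite{Hir} conjectured that some threshold pair maximizes the product. Bulgakov, Kozachinskiy and Vyalyi \cite{BKV} proved this up to a factor polynomial in $n$, and observed that it can fail as an exact statement.

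A bound on the product is one consequence of the answer to a more basic question: {\it given $|\A|$, how large can $|\B|$ be?} For $t=1$ this is equivalent to minimizing shadows. The form of the answer due to Lov\'asz is the following.

\begin{theo}[Kruskal \cite{Kru}, Katona \cite{Kat}, Lov\'asz \cite{Lov}]\label{thKK}
Let $n\ge k+\ell$, and let $\A\subseteq\binom{[n]}k$ and $\B\subseteq\binom{[n]}\ell$ be cross-$1$-intersecting. If $|\A|=\binom nk-\binom{n-s}k$ for a real $s\in[0,\ell]$, then $|\B|\le\binom{n-s}{n-\ell}$.
\end{theo}

In our notation, $|\A|=f(s,1)$ implies $|\B|\le g(s,1)$. For $t\ge2$ the question was raised, in isoperimetric language, by Bollob\'as and Leader \cite{BL}. The case $\ell=n-k$, $t=2$ is the vertex-isoperimetric problem for the Johnson graph, in which two $k$-sets are adjacent if they share $k-1$ elements. The conjecture recorded in \cite{BL} says that optimal families can be found between consecutive threshold families. The candidates are in general not nested, which obstructs a proof by compressions. Christofides, Ellis and Keevash \cite{CEK} determined the least vertex boundary up to a constant factor when the density is bounded away from $0$ and $1$. For fixed $k$, Harper's theorem on Hamming graphs \cite{Har} yields an asymptotically sharp bound \cite{LWZZ}.

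We extend Theorem \ref{thKK} to $t\ge2$. Call a cross-$t$-intersecting pair {\it optimal} if no such pair has both families at least as large and one of them larger.

\begin{theo}\label{main}
For every $\varepsilon>0$ there is $n_0$ with the following property. Suppose that $n\ge n_0$, $t\ge2$,
\begin{equation}\label{hyp}
\min\{k,\ell\}\ge t+\varepsilon n\qquad\text{and}\qquad \varepsilon\le\frac{n-k-\ell+t-1}{t-1}\le\frac1\varepsilon .
\end{equation}
Let $\A\subseteq\binom{[n]}k$ and $\B\subseteq\binom{[n]}\ell$ be cross-$t$-intersecting with $|\A|,|\B|\ge e^{\varepsilon n}$. Then there are an integer $u$ and a real number $s$ satisfying \eqref{range} such that
\begin{equation}\label{bound}
|\A|=f(s,u)\qquad\text{and}\qquad|\B|\le g(s,u).
\end{equation}
They can be chosen so that, in addition,
\begin{itemize}
\item[\rm(i)] the inequality in \eqref{bound} is strict unless $(\A,\B)$ is a threshold pair;
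\item[\rm(ii)] there is an optimal threshold pair $(\A',\B')$ with $f(s-1,u)<|\A'|<f(s+1,u)$.
\end{itemize}
\end{theo}

By (ii), every size of $\A$ in this range is within one unit of $s$ of a size at which a threshold pair gives the exact maximum of $|\B|$.

Condition \eqref{hyp} holds whenever $t$, $k-t$, $\ell-t$ and $n-k-\ell+t$ are all of order $n$. For $k=\ell$, the function $f(\cdot,u)$ increases, $g(\cdot,u)$ decreases, and they agree at $s=2u-t$. Thus, in its range, Theorem \ref{main} contains the bound of Theorem \ref{thAK} as the case $\A=\B$. Condition \eqref{hyp} also allows bounded $t$ when $\ell=n-k$, which gives the following.

\begin{coro}
Let $n\ge n_0(\varepsilon)$ and $1\le d\le\min\{k,n-k\}-\varepsilon n-1$. Let $\A\subseteq\binom{[n]}k$, and let $N_d(\A)$ consist of the $k$-sets within distance $d$ of $\A$ in the Johnson graph. If $\A$ and the complement of $N_d(\A)$ both have at least $e^{\varepsilon n}$ members, then $|\A|=f(s,u)$ and $|N_d(\A)|\ge f(s,u-d)$ for some integer $u$ and real $s$ satisfying \eqref{range} with $\ell=n-k$, $t=d+1$.
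\end{coro}

Our proof gives no explicit $n_0$. It does not cover bounded $t$ with $n-k-\ell$ of order $n$, so Theorem \ref{thZW} is not a special case. Like Theorem \ref{thKK}, the result does not describe the optimal families of intermediate sizes.

The proof starts from the generating set method \cite{AK} and its mirror image, the pushing--pulling method \cite{AK2}. From Zhang and Wu \cite{ZW} we take the idea of playing two opposite modifications of a pair against each other and bounding them by normalized matching. Xiang and Zhang \cite{XZ} used such modifications for general objective functions when $t=1$. Here the objective function is built from the threshold pairs themselves, and the place of the modification is chosen relative to the best threshold pair of the same size. Section 2 sets up the modifications. Section 3 proves the monotonicity theorem that makes this choice work, and Section 4 proves Theorem \ref{main}. An asymptotic estimate is left to the Appendix.

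\section{Preliminaries}

Put $m=n-k$, $\alpha=t-1$ and $\beta=n-k-\ell+t-1$, and assume $\alpha,\beta\ge1$. For $\F\subseteq\binom{[n]}k$ let
\[
N(\F)=\Big\{C\in\tbinom{[n]}{n-\ell}:|F\setminus C|\le\alpha\text{ for some }F\in\F\Big\}.
\]
The complements of the sets outside $N(\F)$ form the largest family of $\ell$-sets that is cross-$t$-intersecting with $\F$. We call it the {\it partner} of $\F$. Let $x=x(\F)$ and $y=y(\F)$ be the densities of $\F$ and $N(\F)$ in their layers. Double counting gives $x\le y$. Shifting preserves sizes and the cross-$t$-intersecting property \cite{Fra}, so it does not increase $y$.

The problem has two symmetries. {\it Duality} exchanges the two families of a pair. It keeps $\alpha,\beta$ and replaces $(x,y)$ by $(1-y,1-x)$. {\it Reflection} replaces each set $F$ by $\{n+1-i:i\notin F\}$. As $|F\setminus C|\le\alpha$ is equivalent to $|C\setminus F|\le\beta$, reflection keeps $x,y$ and exchanges $k$ with $m$ and $\alpha$ with $\beta$.

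Write $F[s]=|F\cap[s]|$. A {\it cell} is a pair $c=(a,b)\in[m]\times[k]$, and cells are ordered coordinatewise. Put
\[
s=s(c)=k+a-b,\qquad\bar a=m+1-a,\qquad\bar b=k+1-b,
\]
\[
\T(c)=\Big\{F\in\tbinom{[n]}k:F[s]\ge\bar b\Big\},\qquad \T'(c)=\Big\{C\in\tbinom{[n]}{n-\ell}:C[s]\ge\bar b-\alpha\Big\}.
\]
We use the same formulas for $a=0$ or $b=k+1$. Both families grow with $a$ and $b$. Their densities are denoted by $X(c)$ and $Y(c)$. Reflection exchanges $a$ with $b$ and $s$ with $n-s$.

For a $k$-set $F$, let $E(F)$ be the antichain of minimal cells $c$ with $F\in\T(c)$. The left-compressed family generated by $F$ is
\[
\mathcal I(F)=\{F':F'[s]\ge F[s]\text{ for all }s\}=\bigcap_{c\in E(F)}\T(c).
\]
Let $\F$ be left-compressed. Its {\it generators} are the antichains $E(F)$ for which $\mathcal I(F)$ is maximal among $F\in\F$. A cell in a generator is {\it essential}.

\begin{lemma}\label{gen}
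Let $\F$ be left-compressed.
\begin{itemize}
\item[\rm(i)] $\F=\bigcup_E\bigcap_{c\in E}\T(c)$ and $N(\F)=\bigcup_E\bigcap_{c\in E}\T'(c)$, where $E$ runs over the generators.
\item[\rm(ii)] If $c$ is essential and $\F\ne\T(c)$, then some essential cell is incomparable with $c$.
\item[\rm(iii)] If $x>0$ and $y<1$, then $X(c)\ge x/n^2$ and $1-Y(c)\ge(1-y)/n^2$ for some cell $c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first formula is immediate. So is $N(\T(c))\subseteq\T'(c)$, which gives one inclusion in the second. Conversely, if $C\in\T'(c)$ for all $c\in E(F)$, then $C[s]\ge F[s]-\alpha$ for all $s$. Add to $C$ its $\alpha$ smallest non-elements, and let $F'$ consist of the $k$ smallest elements of the result. Then $|F'\setminus C|\le\alpha$ and $F'[s]=\min\{k,s,C[s]+\alpha\}\ge F[s]$, so $F'\in\F$.

(ii) We may assume that $\{c\}$ is a generator. Let $E$ be another one. If every cell of $E$ were comparable with $c$, then $\bigcap_{c'\in E}\T(c')$ would contain or be contained in $\T(c)$, contrary to maximality.

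(iii) There are fewer than $n^2$ cells. So some $F\in\F$ lies in no $\T(c)$ with $X(c)<x/n^2$, and some $C\notin N(\F)$ lies in every $\T'(c)$ with $1-Y(c)<(1-y)/n^2$. By (i), there is a cell $c$ with $F\in\T(c)$ and $C\notin\T'(c)$.
\end{proof}

An essential cell $(a,b)$ is a {\it right end} if no other essential cell $(a',b')$ has $a'\ge a$ and $b'\le b$. {\it Left ends} are defined by reflection, and the next lemma applies to them in reflected form. For $1\le j\le n$ put
\[
Q_j(\F)=\binom nk^{-1}\sum_{F\in\F}\Big(\frac{F[j]}j-\frac kn\Big).
\]

\begin{lemma}\label{move}
Let $c=(a,b)$ be a right end of $\F$ and $s=s(c)$. There are a number $P>0$, called the weight of $c$, numbers $\gamma^\pm\ge0$ with $(b+\beta)\gamma^+=(\bar a-\beta)\gamma^-$, and families $\F^\pm$ such that
\[
x(\F^+)=x+P/b,\quad y(\F^+)\le y+\gamma^+,\qquad x(\F^-)=x-P/\bar a,\quad y(\F^-)\le y-\gamma^-.
\]
The weight satisfies the following bounds.
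\begin{itemize}
\item[\rm(i)] $P\le n\min\{X(c),1-X(c)\}$.
\item[\rm(ii)] $P\le nQ_j(\F)$ for $j\le s$. For $\F=\T(c)$ we have $P=b(X(a,b+1)-X(c))=nQ_s(\F)$.
\item[\rm(iii)] If $c'$ is a left end of weight $P'$ and $s(c')<s$, then $P+\frac{n-s}sP'\le nQ_s(\F)$.
\item[\rm(iv)] $P\le nx\,Q_s(\T(c))/X(c)$.
\end{itemize}
\end{lemma}

\begin{proof}
In the first formula of Lemma \ref{gen}(i), replace $c$ everywhere by $(a,b+1)$ to get $\F^+$, and by $(a-1,b)$ to get $\F^-$. Only sets in $\T(a,b+1)\setminus\T(a-1,b)$, that is, sets with $F[s-1]=k-b$, are affected. Any other essential cell $c'$ satisfies $s(c')<s$, or $c'\le(a-1,b)$, or $c'\ge(a,b+1)$. In each case $F\cap[s-1]$ decides whether such a set $F$ lies in $\T(c')$.

Hence there is $\mathcal P\subseteq\binom{[s-1]}{k-b}$ such that the sets with $F\cap[s-1]\in\mathcal P$ and $s\notin F$ form $\F^+\setminus\F$, and those with $F\cap[s-1]\in\mathcal P$ and $s\in F$ form $\F\setminus\F^-$. If $c$ lies in the generator $E(F)$, then $(F\setminus\{s\})\cup\{s+1\}\in\F^+\setminus\F$, so $\mathcal P\ne\emptyset$. Define $P$ by
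\[
P\binom nk=b|\mathcal P|\binom{n-s}b=\bar a|\mathcal P|\binom{n-s}{b-1}.
\]
The same replacements in the second formula of Lemma \ref{gen}(i) give families containing $N(\F^\pm)$. By the same argument they add $q\binom{n-s}{b+\beta}$ sets and remove $q\binom{n-s}{b+\beta-1}$ sets respectively, for some $q\ge0$. This defines $\gamma^\pm$.

The removed sets lie in $\T(c)$ and the added sets lie outside it, which gives (i). Let $x_i$ be the density of $\{F\in\F:i\in F\}$. Then $x_1\ge\dots\ge x_n$ and
\[
Q_j(\F)=\sum_{i<n}(x_i-x_{i+1})\Big(\frac{\min\{i,j\}}j-\frac in\Big).
\]
A member of $\F\setminus\F^-$ that avoids $s+1$ leaves $\F$ when $s$ is replaced by $s+1$. Thus $x_s-x_{s+1}\ge P/(n-s)$. For $\F=\T(c)$ this is an equality and the other differences vanish. By reflection, $x_{s'}-x_{s'+1}\ge P'/s'$ for $s'=s(c')$. These facts give (ii) and (iii).

Finally, a set $F\in\T(c)$ containing a member of $\mathcal P$ lies in $\F$, because $\F$ is left-compressed. Choose $F\in\T(c)$ at random and then a random $(k-b)$-subset of $F\cap[s-1]$. This subset is uniformly distributed, so $x\ge X(c)|\mathcal P|/\binom{s-1}{k-b}$. By (ii), $P=nQ_s(\T(c))|\mathcal P|/\binom{s-1}{k-b}$, and (iv) follows.
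\end{proof}

We now extend $X$ and $Y$ to real cells. For $\theta\in(0,\infty)^4$, let $\Gamma_i$ be independent gamma variables of shapes $\theta_i$, and let $R(\theta)=\Pr(\Gamma_1\Gamma_2>\Gamma_3\Gamma_4)$. Set
\[
X(a,b)=R(a,b,\bar a,\bar b),\qquad Y(a,b)=R(a+\alpha,b+\beta,\bar a-\beta,\bar b-\alpha)
\]
whenever the arguments are positive. If $b$ is an integer, then
\begin{equation}\label{poly}
X(a,b)\binom nk=f(s,\bar b),\qquad(1-Y(a,b))\binom n\ell=g(s,\bar b).
\end{equation}
Indeed, $X(a,b)=\Pr(U<V)$ for independent $U\sim\mathrm{Beta}(\bar b,b)$ and $V\sim\mathrm{Beta}(a,\bar a)$. For integer $a$ these are order statistics of $k$ and of $m$ uniform points, so $\Pr(U<V)$ is the density of $\T(a,b)$. For fixed $k,b$, both $\Pr(U<V)=\sum_{i\ge\bar b}\binom ki\mathbb E[V^i(1-V)^{k-i}]$ and $f(s,\bar b)/\binom nk$ are rational functions of $(a,m)$, so they agree identically. The second identity is the first one in the layer $n-\ell$.

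View $\theta$ as a table with rows $(\theta_4,\theta_1)$ and $(\theta_2,\theta_3)$. Let $\hat\theta_i$ be the product of the row sum and column sum at $\theta_i$, divided by the total. Define
\[
\rho(\theta)=\operatorname{sgn}(\theta_1\theta_2-\theta_3\theta_4)\Big(2\sum_i\theta_i\ln(\theta_i/\hat\theta_i)\Big)^{1/2}.
\]
This extends continuously to nonnegative tables. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and write
\[
\pr x=\Phi^{-1}(x)/\sqrt n .
\]
The following is a version of the saddlepoint approximation \cite{BN,LR}. It is proved in the Appendix.

\begin{lemma}\label{asy}
The function $\rho$ is smooth on $(0,\infty)^4$, and $\pr{R(n\theta)}\to\rho(\theta)$ in $C^2$ on compact subsets.
\end{lemma}

\section{Some inequalities for threshold pairs}

This section deals with limits of threshold pairs. Fix positive reals with $k_0+m_0=1$ and $\alpha_0+\beta_0=1$, and fix $\kappa\ge0$ with $\kappa\alpha_0<k_0$ and $\kappa\beta_0<m_0$. Later $k_0$, $\alpha_0$ and $\kappa$ will be the limits of $k/n$, $\alpha/(\alpha+\beta)$ and $(\alpha+\beta)/n$. Let
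\[
\Omega_0=(0,m_0)\times(0,k_0),\qquad\Omega=(0,m_0-\kappa\beta_0)\times(0,k_0-\kappa\alpha_0).
\]
For a real point $z=(a,b)$ put $\theta=(a,b,m_0-a,k_0-b)$. Define $\rho(z)=\rho(\theta)$ on $\Omega_0$, and
\[
\sigma(z)=\rho\big(\theta+\kappa(\alpha_0,\beta_0,-\beta_0,-\alpha_0)\big),\qquad G(z)=\frac{\sigma(z)-\rho(z)}\kappa
\]
on $\Omega$. For $\kappa=0$ the quotient means a directional derivative, so that $G$ is smooth in $(z,\kappa)$. Put
\[
s=k_0+a-b,\quad p_1=\frac{k_0-b}s,\quad p_2=\frac b{1-s},\quad p_1'=p_1-\frac{\kappa\alpha_0}s,\quad p_2'=p_2+\frac{\kappa\beta_0}{1-s}.
\]
The function $\rho$ has the sign of $p_2-p_1$. Its partial derivatives satisfy
\begin{equation}\label{grad}
e^{-\rho\rho_b}=\frac{p_1}{p_2},\qquad e^{\rho\rho_a}=\frac{1-p_1}{1-p_2},
\end{equation}
and $(\rho_a,\rho_b)=(k_0,m_0)/\sqrt{k_0m_0s(1-s)}$ on the segment $\rho=0$. In particular $\rho_a,\rho_b>0$. Likewise $\sigma_a,\sigma_b>0$, and \eqref{grad} holds for $\sigma,p_1',p_2'$. It follows that
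\begin{equation}\label{pi}
\pi(z):=b\int_0^{\rho_b}e^{-\rho\tau}d\tau=(m_0-a)\int_{-\rho_a}^0e^{-\rho\tau}d\tau,\qquad-\rho\,\pi(z)=p_1-k_0 .
\end{equation}

Let $\mathsf m_\nu[I]$ be the mean of $\tau$ on an interval $I$ under the weight $e^{-\nu\tau}$. For $z\in\Omega$ and $\tau^\pm>0$ define
\begin{align*}
J(z)&=\int_0^{\beta_0}\Big(\frac1{b+\kappa v}+\frac1{m_0-a-\kappa v}\Big)dv,\\
L_r(K,\tau^-,\tau^+)&=\int_0^K\big(\mathsf m_{r+\kappa v}[0,\tau^+]-\mathsf m_{r+\kappa v}[-\tau^-,0]\big)dv .
\end{align*}
Thus $e^{\kappa L_r}$ is the average of $e^{-\kappa K\tau}$ on $[-\tau^-,0]$ divided by its average on $[0,\tau^+]$, both under the weight $e^{-r\tau}$. In Section 4, $J$ will measure the gain from the modifications in Lemma \ref{move}, and $L_r$ the loss caused by a curvature $K$ of the objective function.

The function $J$ is strictly increasing in $a$. The function $L_r$ is strictly increasing and unbounded in $K$, and strictly increasing in $\tau^\pm$ when $K>0$. So the equation
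\[
L_{\rho(z)}(K,\rho_a,\rho_b)=J(z)
\]
has a unique solution $K^+(z)>0$, smooth in $(z,\kappa)$. Define $K^-(z)$ by reflection.

For $r\in\rho(\Omega)$, the set $\Omega(r)=\{z\in\Omega:\rho(z)=r\}$ is an arc. We parametrize it by $s$. As $s$ increases, $a$ increases and $b$ decreases. Our aim is the following theorem.

\begin{theo}\label{key}
Let $r\in\rho(\Omega)$.
\begin{itemize}
\item[\rm(i)] Along $\Omega(r)$ we have $dK^+/ds>0$ and $dK^-/ds<0$.
\item[\rm(ii)] $G$ has a unique minimum point $z(r)$ on $\Omega(r)$, and it depends smoothly on $r$. Put $h(r)=G(z(r))$ and $\Sigma(r)=r+\kappa h(r)$. At $z(r)$ we have
\[
h'(r)=G_a/\rho_a,\qquad K^+=K^-=h(r)+\Sigma(r)h'(r).
\]
\end{itemize}
\end{theo}

For $0<\mu<1$ and real $\xi$ let
\[
p_\mu(\xi)=\int_0^\mu e^{-\xi\tau}d\tau\Big/\int_0^1e^{-\xi\tau}d\tau .
\]
This has positive partial derivatives in $\mu$ and $\xi$. Also $p_\mu(0)=\mu$, $1-p_\mu(\xi)=p_{1-\mu}(-\xi)$ and $p_\mu(-\xi)=e^{-(1-\mu)\xi}p_\mu(\xi)$.

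\begin{lemma}\label{W}
Fix $\mu,\tilde p\in(0,1)$ and write $p=p_\mu(\xi)$. Then $W(\xi)=\dfrac{(p-\mu)(p-\tilde p)}{\xi\,p(1-p)}$ is nondecreasing in $\xi$.
\end{lemma}

\begin{proof}
We have
\[
W(\xi)=\frac{1-\tilde p}\xi\Big(\frac{1-\mu}{1-p}-1\Big)+\frac{\tilde p}\xi\Big(\frac\mu p-1\Big).
\]
So it suffices to show that $1/p$ and $1/(1-p)$ are convex. Now $1/p=e^{-(1-\mu)\xi/2}\sinh(\xi/2)/\sinh(\mu\xi/2)$. The second derivative of its logarithm is
\[
\frac{\mu^2}{4\sinh^2(\mu\xi/2)}-\frac1{4\sinh^2(\xi/2)}\ge0 .
\]
Replacing $(\mu,\xi)$ by $(1-\mu,-\xi)$ handles $1/(1-p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put $\omega=\rho_a+\rho_b$ and $\mu=\rho_a/\omega$. Define $\omega',\mu'$ from $\sigma$ in the same way. By \eqref{grad},
\begin{equation}\label{par}
p_1=p_\mu(-\rho\omega),\quad p_2=p_\mu(\rho\omega),\quad p_1'=p_{\mu'}(-\sigma\omega'),\quad p_2'=p_{\mu'}(\sigma\omega').
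\end{equation}
Along $\Omega(r)$ we have $da=(1-\mu)ds$ and $db=-\mu\,ds$. Hence
\begin{equation}\label{der}
\frac{dp_1}{ds}=\frac{\mu-p_1}s,\quad\frac{dp_2}{ds}=\frac{p_2-\mu}{1-s},\quad\frac{dp_2'}{ds}=\frac{p_2'-\mu}{1-s},\quad\kappa\frac{dG}{ds}=\omega'(\mu'-\mu).
\end{equation}

(i) First let $\kappa>0$ and write $\nu=r+\kappa K$. By \eqref{pi},
\begin{equation}\label{Xi}
\kappa\big(J(z)-L_r(K,\rho_a,\rho_b)\big)=\Xi(z,\nu):=\ln\frac{p_2'\int_0^{\rho_b}e^{-\nu\tau}d\tau}{(1-p_2')\int_{-\rho_a}^0e^{-\nu\tau}d\tau}.
\end{equation}
Put $\nu^\pm=r+\kappa K^\pm$. The equation $\Xi(z,\nu^+)=0$ and its reflection say that
\begin{equation}\label{nu}
p_2'=p_\mu(\nu^+\omega),\qquad p_1'=p_\mu(-\nu^-\omega).
\end{equation}
At a given point take $\nu=\nu^+$ and $\tilde p=p_\mu(-\nu\omega)$. Then $e^{-\nu\rho_b}=\tilde p/p_2'$ and $e^{\nu\rho_a}=(1-\tilde p)/(1-p_2')$. Suppose that $r\nu\ne0$. Differentiating along $\Omega(r)$ with $\nu$ fixed, and using \eqref{grad}, we get
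\begin{align*}
d\Xi&=\frac{dp_2'}{p_2'(1-p_2')}+\frac\nu{p_2'-\tilde p}\big(\tilde p\,d\rho_b-(1-\tilde p)\,d\rho_a\big)\\
&=\frac{dp_2'}{p_2'(1-p_2')}+\frac\nu{r(p_2'-\tilde p)}\Big(\frac{(\tilde p-p_2)\,dp_2}{p_2(1-p_2)}-\frac{(\tilde p-p_1)\,dp_1}{p_1(1-p_1)}\Big).
\end{align*}
By \eqref{par}, \eqref{der} and \eqref{nu}, this becomes
\[
\frac{\partial\Xi}{\partial s}=\frac{\nu\omega}{p_\mu(\nu\omega)-p_\mu(-\nu\omega)}\Big(\frac{W(\nu\omega)-W(r\omega)}{1-s}+\frac{W(-r\omega)}s\Big).
\]
By continuity in $(z,\kappa)$ the formula also holds when $r\nu=0$. The first factor is positive. Since $\nu>r$, Lemma \ref{W} gives $W(\nu\omega)\ge W(r\omega)$. Moreover $W(-r\omega)$ is a positive multiple of $p_1-\tilde p$, hence of $\nu-r=\kappa K^+$. Finally $-\omega\le\partial\Xi/\partial\nu<0$. Therefore $dK^+/ds=\kappa^{-1}d\nu^+/ds$ is positive, and for fixed $z$ it stays bounded away from $0$ as $\kappa\to0$. This proves the claim on $K^+$ for all $\kappa\ge0$. Reflection gives the claim on $K^-$.

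(ii) Compare \eqref{par} with \eqref{nu}. By the mean value theorem, $\nu^+\omega-\sigma\omega'$ and $\sigma\omega'-\nu^-\omega$ are both positive multiples of $\mu'-\mu$. The multipliers have positive limits as $\kappa\to0$. Dividing by $\kappa\omega$ and using \eqref{der}, we see that for all $\kappa\ge0$ the numbers
\begin{equation}\label{sign}
K^+-K^0\quad\text{and}\quad K^0-K^-,\qquad\text{where }K^0=G+\sigma\,\frac{G_a+G_b}{\rho_a+\rho_b},
\end{equation}
have the same sign as $dG/ds$. So does their sum $K^+-K^-$, which has positive derivative by (i). Thus a critical point of $G$ on $\Omega(r)$ is unique, is the minimum, and is smooth in $r$. At such a point $G_a/\rho_a=G_b/\rho_b=h'(r)$, and \eqref{sign} gives the stated identities.

It remains to find a critical point. Let $\kappa>0$. At the right end of $\Omega(r)$ we have $p_2\to0$ or $p_2'\to1$, while $p_1,p_1'$ stay away from $0$ and $1$. In the first case $\mu\to0$ and $\mu'$ stays away from $0$. In the second, $\mu'\to1$ and $\mu$ stays away from $1$. So $dG/ds>0$ near the right end, and by reflection $dG/ds<0$ near the left end.

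For $\kappa=0$, direct differentiation gives
\[
rG=\alpha_0\ln\frac{k_0(1-p_1)}{m_0p_1}+\beta_0\ln\frac{m_0p_2}{k_0(1-p_2)}\quad(r\ne0),\qquad G=\frac{\alpha_0(1-s)+\beta_0s}{\sqrt{k_0m_0s(1-s)}}\quad(r=0).
\]
For $r\ne0$ both logarithms have the sign of $r$, and at each end of the arc one of them is unbounded. So $G\to\infty$ at both ends for every $r$.
\end{proof}

Since $\Sigma'=\sigma_a/\rho_a>0$, and the arcs shrink to corners of $\Omega$ at the two ends of $\rho(\Omega)$, the function $\Sigma$ is an increasing bijection from $\rho(\Omega)$ to $\sigma(\Omega)$. Extending it continuously, we have
\begin{equation}\label{front}
\sigma(z)\ge\Sigma(\rho(z))\qquad(z\in\overline\Omega).
\end{equation}

\section{Proof of Theorem \ref{main}}

Fix $\varepsilon$ and a sequence of pairs $(\A,\B)$ satisfying the hypotheses with $n\to\infty$. It suffices to prove the conclusion along a subsequence, and we pass to subsequences freely. We may assume that
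\[
k/n\to k_0,\qquad\alpha/(\alpha+\beta)\to\alpha_0,\qquad\kappa_n:=(\alpha+\beta)/n\to\kappa .
\]
By \eqref{hyp}, these limits satisfy the assumptions of Section 3. Stirling's formula gives the following tail bounds. If $c/n\to z\in\overline\Omega_0$, then
\begin{equation}\label{tail}
X(c)\le e^{-n\rho(z)^2/2+o(n)}\ \text{ if }\rho(z)<0,\qquad1-X(c)\le e^{-n\rho(z)^2/2+o(n)}\ \text{ if }\rho(z)>0 .
\end{equation}
The same holds for $Y$ and $\sigma$ on $\overline\Omega$.

\subsection*{The comparison curve}

Let $x_0=|\A|/\binom nk$ and $y_0=1-|\B|/\binom n\ell$. Since $|\A|,|\B|\ge e^{\varepsilon n}$, we have $\liminf\pr{x_0}>\inf\rho(\Omega)$ and $\limsup\pr{y_0}<\sup\sigma(\Omega)$. So we can choose $r_1<r_2<r_3<r_4$ in $\rho(\Omega)$ with
\begin{equation}\label{window}
r_2<\min\{0,\liminf\pr{x_0}\},\qquad\Sigma(r_3)>\max\{0,\limsup\pr{y_0}\}.
\end{equation}
Let $\mathcal K\subset\Omega$ be a compact rectangle whose interior contains $z(r)$ for $r_1\le r\le r_4$. Define $\rho_n$ and $G_n$ on $\mathcal K$ by
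\[
\pr{X(nz)}=\rho_n(z),\qquad\pr{Y(nz)}=\rho_n(z)+\kappa_nG_n(z).
\]
Here $G_n$ is an average of first derivatives of $\pr{R(n\theta)}$ along a segment. So Lemma \ref{asy} gives $\rho_n\to\rho$ and $G_n\to G$ in $C^1(\mathcal K)$, even when $\kappa=0$. For $r\in[r_1,r_4]$ put
\begin{equation}\label{hn}
h_n(r)=\min\{G_n(z):z=(a/n,b/n)\in\mathcal K,\ a\in\mathbb R,\ b\in\mathbb Z,\ \rho_n(z)=r\}.
\end{equation}
By Theorem \ref{key}(ii), the minimizers tend to $z(r)$ uniformly in $r$. Locally, $h_n$ is the minimum of finitely many smooth functions of $r$, one for each $b$, with derivatives $(G_n)_a/(\rho_n)_a$. Hence $h_n$ is Lipschitz, and $h_n\to h$ and $h_n'\to h'$ uniformly. Derivatives of Lipschitz functions are understood almost everywhere.

Consider the increasing curve
\[
\pr x=r+\kappa_nM(r-r_3)_+^2,\qquad\pr y=r+\kappa_nh_n(r)-\kappa_nM(r_2-r)_+^2\qquad(r_1\le r\le r_4),
\]
where $M>0$ is a constant with $M(r_2-r_1)^2>h(r_1)$ and $M(r_4-r_3)^2>h(r_4)$. Its endpoints lie below the diagonal. Join them to $(0,0)$ and $(1,1)$ by straight segments in the $(x,y)$-plane. The result is the graph of an increasing bijection $\Psi$ of $[0,1]$. On the curved part we can write
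\[
\pr{\Psi(x)}=\pr x+\kappa_nH_n(\pr x),
\]
where $H_n\to H$ and $H_n'\to H'$ uniformly for a $C^1$ function $H$ with $1+\kappa H'>0$. We have $H=h$ on $[r_2,r_3]$, and $H<0$ at both ends.

We use only the signs, monotonicity and $C^1$ convergence of the two quadratic corrections. So the dual curve $\Psi^\vee(x)=1-\Psi^{-1}(1-x)$ is a curve of the same kind for the dual problem. Let
\[
D=\max_{\F\ne\emptyset}\frac{\Psi(x(\F))}{y(\F)}\ge1,
\]
and define $D^\vee$ in the same way for the dual problem. Both maxima are attained by left-compressed families.

\subsection*{The extremal families}

\begin{lemma}\label{core}
Suppose that $\F$ is left-compressed, attains $D$, and satisfies $\pr x\to r\le0$. Then, along a subsequence, $\F=\T(c)$ with $c/n\to z(r)$, and $r_1<r\le r_3$.
\end{lemma}

\begin{proof}
We have $x\le y\le\Psi(x)<1$. So $x$ lies in the curved part, $H(r)\ge0$, and $r$ is interior to the domain of $H$. Put $K=H(r)+(r+\kappa H(r))H'(r)$.

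\medskip\noindent\textbf{Step 1:} {\it $r\le r_3$ and $K\le K^*:=K^+(z(r))$.}

Take a limit point $z\in\overline\Omega$ of the scaled cells given by Lemma \ref{gen}(iii). By \eqref{tail}, $\rho(z)\ge r$ and $\sigma(z)\le\max\{0,r+\kappa H(r)\}$. Thus \eqref{front} yields
\begin{equation}\label{crude}
\Sigma(r)\le\max\{0,r+\kappa H(r)\}.
\end{equation}
If $r>r_3$, then $\Sigma(r)>0\ge r$. This forces $\kappa>0$, and then $r+\kappa H(r)<\Sigma(r)$, contrary to \eqref{crude}. If $r_2\le r\le r_3$, then $K=K^*$ by Theorem \ref{key}(ii). If $r<r_2$, then $H(r)<h(r)$ and $H'(r)\ge h'(r)$. Also $\Sigma(r)\le0$, by \eqref{crude} if $\kappa>0$ and trivially if $\kappa=0$. Therefore
\[
K-K^*=(H-h)(1+\kappa H')+\Sigma\cdot(H'-h')\le0 .
\]

\medskip\noindent\textbf{Step 2:} {\it a lower bound on the weight of every end.}

Define $x(\tau)$ by $\pr{x(\tau)}=\pr x+\tau/n$. Then $dx(\tau)=\eta\,w(\tau)\,d\tau$, where
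\[
\eta=\varphi(\sqrt n\pr x)/\sqrt n,\qquad w(\tau)=\exp\big(-\pr x\tau-\tau^2/2n\big)\to e^{-r\tau}.
\]
At a point of the curved part with scaled abscissa $v$ we have
\[
\ln\Psi'=\ln(1+\kappa_nH_n'(v))-n\kappa_n\big(vH_n(v)+\kappa_nH_n(v)^2/2\big).
\]
Put $\lambda=(1+\kappa_nH'(r))\,\varphi(\sqrt n\pr{\Psi(x)})/\varphi(\sqrt n\pr x)$. For a constant $M_1$ it follows that
\begin{align}
\ln\big(\Psi'(x(\tau))/\lambda\big)&=-\kappa_n(K\tau+o(1))&&\text{uniformly for bounded }\tau,\label{loc}\\
\big|\ln\big(\Psi'(x(\tau))/\lambda\big)\big|&\le\kappa_n(M_1|\tau|+o(1))&&\text{uniformly for all }\tau.\label{glob}
\end{align}
On the straight segments \eqref{glob} holds because the left side is $O(n\kappa_n)$ and $|\tau|/n$ is bounded away from $0$.

Let $c=(a,b)$ be a right end of weight $P$. Let $S^+$ and $S^-$ be the average slopes of $\Psi$ on $[x,x+P/b]$ and $[x-P/\bar a,x]$. Lemma \ref{move} and the definition of $D$ give $D\gamma^+\ge S^+P/b>0$ and $D\gamma^-\le S^-P/\bar a$. Hence $\bar a>\beta$ and
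\begin{equation}\label{star}
\ln\frac{b+\beta}b+\ln\frac{\bar a}{\bar a-\beta}\le\ln\frac{S^-}{S^+}.
\end{equation}
We claim that, for every choice of right ends, and by reflection for every choice of left ends,
\begin{equation}\label{heavy}
\liminf P/(n\eta)>0 .
\end{equation}

A log-concave function $q$ with $q(0)=1$ satisfies $q(\tau+\tau')\le q(\tau)q(\tau')$ for $\tau,\tau'\ge0$. So $\int_0^T\tau q\le(\int_0^Tq)^2$. Applied to $q=e^{-\zeta\tau}w(\pm\tau)$, this shows that $1/\int_0^Te^{-\zeta\tau}w(\pm\tau)d\tau$ is $1$-Lipschitz in $\zeta$.

Suppose that $P=o(n\eta)$. Then $\kappa_nP/\eta=o(\beta)$, and \eqref{glob} gives
\[
\ln\frac{S^-}{S^+}\le\ln\Big(1+\frac{M_1\kappa_nP}{b\eta}\Big)-\ln\Big(1-\frac{M_1\kappa_nP}{\bar a\eta}\Big)+o(\kappa_n)\le\ln\frac{b+\beta}b+o\Big(\frac\beta{\bar a}\Big).
\]
This contradicts \eqref{star} and proves \eqref{heavy}.

\medskip\noindent\textbf{Step 3:} {\it if $z\in\Omega_0$, $\rho(z)=r$ and $j/n\to s(z)$, then}
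\begin{equation}\label{NP}
Q_j(\F)\le(\pi(z)+o(1))\,\eta .
\end{equation}

Take the cell $c'=(a',b')$ with $s(c')=j$ and $X(c')\le x<X(a'+1,b'+1)$. By Lemma \ref{asy}, $c'/n\to z$ and $X(c')=x(-\tau_0)$ with $\tau_0$ bounded. Among families of density $x$, the quantity $Q_j$ is largest when we take the sets with the largest values of $F[j]$. Hence
\[
Q_j(\F)\le Q_j(\T(c'))+(x-X(c'))(p_1(z)-k_0+o(1)).
\]
By Lemma \ref{move}(ii) and Lemma \ref{asy}, the first term is $(e^{r\tau_0}\pi(z)+o(1))\eta$. By \eqref{pi}, the second is $((1-e^{r\tau_0})\pi(z)+o(1))\eta$. This proves \eqref{NP}.

\medskip\noindent\textbf{Step 4:} {\it the choice of an end.}

Write $z(r)=(a^*,b^*)$. For small $\delta>0$, let $c^\pm$ be cells with $c^\pm/n\to z(r)\pm(\delta,\delta)$. If every essential cell were at most $c^-$ or at least $c^+$, Lemma \ref{gen}(i) would give $\F\subseteq\T(c^-)$ or $\F\supseteq\T(c^+)$. This is impossible for large $n$, since $\pr x\to r$.

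Let $\delta\to0$, and reflect if necessary. We obtain essential cells with $a\ge a^*n-o(n)$ and $b\le b^*n+o(n)$. By increasing $a$ and decreasing $b$ among essential cells we reach a right end. So there are right ends $c=(a,b)$ with
\[
c/n\to z_0=(a_0,b_0)\in\overline\Omega_0,\qquad a_0\ge a^*,\quad b_0\le b^* .
\]
Let $P$ be the weight of $c$. Define $\tau^\pm$ by $x(\tau^+)=x+P/b$ and $x(-\tau^-)=x-P/\bar a$. By \eqref{heavy}, Lemma \ref{move}(i) and \eqref{tail}, we have $|\rho(z_0)|\le|r|$. Since $\rho(a^*,b_0)\le r\le\rho(z_0)$, there is a point $\tilde z=(\tilde a,b_0)$ with $a^*\le\tilde a\le a_0$ and $\rho(\tilde z)=r$. We show that
\begin{equation}\label{steps}
\limsup\tau^-\le\rho_a(\tilde z),\qquad\limsup\tau^+\le\rho_b(\tilde z).
\end{equation}

Suppose that $r=0$, so that we can take $\tilde z=z_0$. On the segment $\rho=0$ we have $\pi=\sqrt{k_0m_0(1-s)/s}$, which tends to $0$ as $s\to1$. So Lemma \ref{move}(ii), \eqref{heavy} and \eqref{NP} exclude $s(z_0)=1$. Thus $z_0\in\Omega_0$ and $P\le(\pi(z_0)+o(1))n\eta$. By \eqref{pi}, this gives \eqref{steps}.

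Suppose that $r<0$. Then $\eta/x\to|r|$ and $x(\tau)/x\to e^{-r\tau}$. Hypergeometric probabilities decrease geometrically once they are a fixed multiple of $n$ beyond the mean. Hence $Q_s(\T(c))/X(c)\le(p_1(z_0)-k_0)_++o(1)$. By Lemma \ref{move}(iv) and \eqref{heavy}, we have $p_1(z_0)>k_0$ and $P\le(p_1(z_0)-k_0+o(1))nx$. As $p_1-k_0=(1-s)(p_1-p_2)$, we obtain
\[
\limsup\frac{x(\tau^+)}x\le\frac{p_1}{p_2}(z_0),\qquad\liminf\frac{x(-\tau^-)}x\ge\frac{1-p_1}{1-p_2}(z_0).
\]
Passing from $z_0$ to $\tilde z$ can only increase $p_1$ and decrease $p_2$. So \eqref{steps} follows from \eqref{grad}. If $b_0=0$, then \eqref{grad} gives a finite value of $\rho_a(\tilde z)$, and $\rho_b(\tilde z)=\infty$.

\medskip\noindent\textbf{Step 5:} {\it $z_0=z(r)$ and $P=(\pi(z(r))+o(1))n\eta$.} There are three cases.

\smallskip\noindent\textbf{Case 1:} $b_0>0$. By \eqref{heavy} and \eqref{steps}, we may assume that $\tau^\pm$ have positive finite limits $\tau_0^\pm$. By \eqref{loc}, the right side of \eqref{star} is $\kappa_n(L_r(K,\tau_0^-,\tau_0^+)+o(1))$. So the left side is $O(\kappa_n)$, which forces $z_0,\tilde z\in\Omega$. Dividing \eqref{star} by $\kappa_n$ and taking limits, we get
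\[
J(\tilde z)\le J(z_0)\le L_r(K,\tau_0^-,\tau_0^+)\le L_r(K^*,\tau_0^-,\tau_0^+)\le L_r(K^*,\rho_a(\tilde z),\rho_b(\tilde z))\le J(\tilde z).
\]
The last inequality holds because $K^*\le K^+(\tilde z)$, by Theorem \ref{key}(i). So equality holds throughout. Strict monotonicity gives $z_0=\tilde z=z(r)$ and $\tau_0^+=\rho_b(z(r))$. By \eqref{pi}, this is the assertion.

\smallskip\noindent\textbf{Case 2:} $b_0=0$ and $\kappa=0$. By Step 4, $r<0$. Put $\zeta=n/b\to\infty$. Then $x(\tau^+)/x=O(\zeta)$, so $\tau^+=O(\ln\zeta)$, while $\tau^-=O(1)$. By \eqref{glob} and Bernoulli's inequality, there is a constant $M_2$ such that for large $n$
\[
S^-/S^+\le\zeta^{M_2\kappa_n}\le1+2M_2\kappa_n\sqrt\zeta<1+\beta/b .
\]
This contradicts \eqref{star}.

\smallskip\noindent\textbf{Case 3:} $b_0=0$ and $\kappa>0$. Again $r<0$, and $\tau^+\to\infty$ by \eqref{heavy}. Inequality \eqref{star} can be written as
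\[
(b+\beta)\big(\Psi(x(\tau^+))-\Psi(x)\big)\le(\bar a-\beta)\big(\Psi(x)-\Psi(x(-\tau^-))\big).
\]
Divide by $n\lambda\eta$, and use \eqref{loc}, \eqref{steps} and $K\le K^*$. With $\nu=r+\kappa K^*$ we obtain
\[
\kappa\beta_0\int_0^\infty e^{-\nu\tau}d\tau\le(m_0-\tilde a-\kappa\beta_0)\int_{-\rho_a(\tilde z)}^0e^{-\nu\tau}d\tau .
\]
Thus $\tilde z$ is the right endpoint of $\Omega(r)$, and $\lim\Xi(z,\nu)\le0$ as $z\to\tilde z$ along this arc. But Theorem \ref{key}(i) gives $K^+(z)\ge K^*+\delta$ near $\tilde z$ for some $\delta>0$. So, by \eqref{Xi},
\[
\Xi(z,\nu)\ge\kappa\int_{K^*}^{K^*+\delta}\mathsf m_{r+\kappa v}[0,\rho_b(z)]\,dv .
\]
The right side stays away from $0$, since $\rho_b(z)\to\infty$. This is a contradiction.

\medskip\noindent\textbf{Step 6:} {\it $\F=\T(c)$.}

Otherwise, by Lemma \ref{gen}(ii), some essential cell $(a',b')$ is incomparable with $c$. Since $c$ is a right end, $a'<a$ and $b'>b$. So there is a left end $c'$ with $s(c')<s(c)$. Let $P'$ be its weight. By Step 5, $P$ alone attains the bound for $nQ_{s(c)}(\F)$ in \eqref{NP}, up to $o(n\eta)$. Hence Lemma \ref{move}(iii) gives $P'=o(n\eta)$, contrary to \eqref{heavy}.
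\end{proof}

\subsection*{Completion of the proof}

We first note that
\begin{equation}\label{thr}
\text{if }\max\{D,D^\vee\}>1,\text{ then this maximum is attained by the pair of some }\T(c)\text{ and its partner},
\end{equation}
where $c/n\to z(r)$ for some $r\in(r_1,r_4)$. By duality we may assume $D\ge D^\vee$. Let $\F$ be left-compressed and attain $D$, with $\pr x\to r$. By Lemma \ref{core}, it is enough to exclude $r>0$.

If $r>0$, then $x\to1$, $1-x=O(\eta)$ and $D\le1/x\to1$. Let $x'=\Psi^{-1}(y)<x$. The partner of $\F$ shows that $D^\vee\ge(1-x')/(1-x)$. Hence
\[
x-x'\le(D-1)(1-x)=o(\eta),\qquad\Psi(x)-\Psi(x')=(D-1)y .
\]
So the average slope of $\Psi$ on $[x',x]$ is at least $y/(1-x)\to\infty$. However, \eqref{loc} does not depend on the sign of $r$, and it shows that this slope is $O(\lambda)$. Since $\Psi(x)>x>1/2$, we have $\lambda=O(1)$. This contradiction proves \eqref{thr}.

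By \eqref{hn}, the cell in \eqref{thr} satisfies $Y(c)\ge\Psi(X(c))$, so it cannot give a ratio above $1$. Therefore $D=D^\vee=1$. In particular,
\[
y_0\ge y(\A)\ge\Psi(x_0).
\]
Together with \eqref{window}, this shows that $\pr{x_0}$ stays in a compact subset of $(r_2,r_3)$. Let $(a,b)$ attain the minimum in \eqref{hn} for $r=\pr{x_0}$. Then $X(a,b)=x_0$ and $Y(a,b)=\Psi(x_0)\le y_0$. Take $u=k+1-b$ and $s=k+a-b$. Now \eqref{poly} gives \eqref{bound}, and \eqref{range} holds because $(a/n,b/n)\in\mathcal K$.

\medskip\noindent{\it Proof of (i).} Suppose that $y_0=\Psi(x_0)$. Since $x_0\le y_0$, we may assume by duality that $x_0\le1/2$. Shift both families simultaneously until they are left-compressed. The first family then attains $D=1$. By Lemma \ref{core} it is $\T(c)$ with $c/n\to z(r)$, and the second is its partner.

It remains to undo one shift. Suppose that the shift on $i,j$ turns a cross-$t$-intersecting pair into a threshold pair with these parameters $s,u$ and set $S$. If $S$ contains both or neither of $i,j$, the shift changed nothing. Otherwise, consider the subsets $F,B$ of $[n]\setminus\{i,j\}$ with
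\[
|F|=k-1,\quad|F\cap S|=u-1,\qquad|B|=\ell-1,\quad|B\cap S|=s+t-u-1 .
\]
Before the shift, each of them extends to a member of its family by exactly one of $i,j$. All other members are as in the threshold pair. If $|F\cap B|=t-1$, then $F$ and $B$ must use the same element.

The relation $|F\cap B|=t-1$ says that $F$ contains the complement of $B$ inside $S\setminus\{i,j\}$, and is contained in the complement of $B$ outside $S\cup\{i,j\}$. It is thus the product of two inclusion relations between distinct layers, at distances $\alpha$ and $\beta$. Both are connected bipartite graphs, so their product is connected. Hence all these sets use the same element, and the pair was already a threshold pair.

\medskip\noindent{\it Proof of (ii).} Let $a'$ be an integer nearest to $a$, and put $z'=(a'/n,b/n)$ and $r'=\rho_n(z')$. Then $r'-\pr{x_0}=O(1/n)$. Between these two abscissae, both $h_n$ and the restriction of $G_n$ to the line of fixed $b$ have derivative $h'+o(1)$ with respect to $r$. They agree at $\pr{x_0}$. So
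\[
\delta_n:=G_n(z')-h_n(r')+n^{-2}
\]
is positive and $o(1/n)$. Add to $h_n$ a tent function centred at $r'$, of height $\delta_n$ and half-width $\sqrt{\delta_n/n}=o(1/n)$. Its slope is $o(1)$, so Lemma \ref{core} and \eqref{thr} remain valid for the raised curve.

The point of $\T(a',b)$ lies strictly below the raised curve. By \eqref{thr}, a threshold pair $(\A',\B')$ attains the new value of $\max\{D,D^\vee\}>1$. This pair is optimal, because the curve is strictly increasing. Its point lies below the raised curve and not below the original one. So its scaled abscissa is $r'+o(1/n)$, which is strictly between those of $(a-1,b)$ and $(a+1,b)$. By \eqref{poly}, $f(s-1,u)<|\A'|<f(s+1,u)$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{asy}]
Let $\Gamma_i$ have shape $n\theta_i$, and put $Z_i=\ln(\Gamma_i/n)$. By Stirling's formula, $(Z_1,\dots,Z_4)$ has density $n^2C_n(\theta)e^{-n\Lambda(z,\theta)}$, where
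\[
\Lambda(z,\theta)=\sum_i\big(e^{z_i}-\theta_i-\theta_i(z_i-\ln\theta_i)\big)
\]
and $C_n$ converges with all derivatives to a positive function. The function $\Lambda$ is coercive in $z$, has a positive definite Hessian, and has minimum $0$. So its minimum $I(v,\theta)$ on the hyperplane $z_3+z_4-z_1-z_2=v$ is smooth, satisfies $I_{vv}>0$, and vanishes at $v_0=\ln(\theta_3\theta_4/\theta_1\theta_2)$. Hence
\[
r(v,\theta)=\operatorname{sgn}(v-v_0)\sqrt{2I(v,\theta)}
\]
is smooth, and is an increasing diffeomorphism of $\mathbb R$ in $v$. For $v=0$ the minimum is at $e^{z_i}=\hat\theta_i$. Thus $r(0,\theta)=\rho(\theta)$, and $\rho$ is smooth.

We have $R(n\theta)=\Pr(V<\rho)$, where $V=r(Z_3+Z_4-Z_1-Z_2,\theta)$. Laplace's method with parameters, applied on the hyperplanes, shows that $V$ has density $\sqrt n\,\varphi(\sqrt nv)\,q_n(v,\theta)$. On compact sets, uniformly in $n$, the function $q_n$ lies between positive constants and has bounded derivatives of every order.

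Let $\theta$ range over a compact set, and fix $v_1>1+\max|\rho|$. Let $q$ be $q_n$ multiplied by a fixed smooth cutoff of compact support that equals $1$ on $[-v_1,v_1]$. On the discarded part we have $\Lambda\ge v_1^2/2$. So the discarded tail masses and their first two derivatives in $\theta$ are $n^{O(1)}e^{-nv_1^2/2}$. With $Z$ standard normal, the usual solution of Stein's equation gives
\[
\int_{-\infty}^\rho\sqrt n\,\varphi(\sqrt nv)\,q(v)\,dv=\Phi(\sqrt n\rho)\,\mathbb E\,q\Big(\frac Z{\sqrt n}\Big)-\frac{\varphi(\sqrt n\rho)}{\sqrt n}\int_0^1\mathbb E\,q'\Big(w\rho+\sqrt{\frac{1-w^2}n}\,Z\Big)dw .
\]
The first expectation is $1$ minus the discarded mass. Consequently
\[
R(n\theta)=\Phi(\sqrt n\rho)+n^{-1/2}\varphi(\sqrt n\rho)\,E_n(\theta),
\]
with $E_n$ bounded in $C^2$. Write $\pr{R(n\theta)}=\rho+\psi_n/n$. Then
\begin{equation}\label{impl}
\int_0^{\psi_n}e^{-\rho\tau-\tau^2/2n}\,d\tau=E_n .
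\end{equation}
Where $|\rho|$ is below a small constant, \eqref{impl} shows that $\psi_n$ is bounded. Elsewhere, the two-sided bound on $q_n$ shows that $\min\{R,1-R\}$ is within a constant factor of $\Phi(-\sqrt n|\rho|)$, so $\psi_n$ is again bounded. Differentiating \eqref{impl} twice now shows that $\psi_n$ is bounded in $C^2$, and the lemma follows.
\end{proof}

\end{document}
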